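\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,stmaryrd}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\ch}{\mathsf{c}}

\begin{document}
\title{Traveling Waves in Spatially Coupled Systems with States of Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kudekar, Richardson and Urbanke proved that a spatially coupled system with a
scalar state and a regular averaging kernel has a traveling wave if its
potential satisfies a strictly positive gap condition. For continuous update
maps we prove this in every dimension, finite or infinite, and with a sharper
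bound on the speed. The kernel may be any probability measure, so we also
obtain exact waves for spatially discrete systems.

The result covers density evolution for LDPC codes on binary memoryless
symmetric channels, where the existence of the decoding wave has so far been
an assumption. With variable degrees at least three, a wave issuing from the
perfect decoding state exists for every coupling width and every channel on
which uncoupled decoding fails. Its speed is exactly the asymptotic speed of
the decoding front. For regular ensembles of large degree it extends all the
way to the uncoupled belief-propagation fixed point.

Without a gap condition, a system with finitely many fixed points and bounded
coupling range has a chain of waves with ordered speeds. For a broad class of
scalar systems this gives a necessary and sufficient condition for a single
wave. It also confirms the conjecture that the positive gap condition is not
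necessary.
\end{abstract}

\section{Introduction}

Spatially coupled codes decode by propagation. Known bits at the boundary
create a decoded region, which then invades the chain. That this succeeds up
to the potential threshold is known for the erasure channel \cite{KRU11}, for
vector recursions \cite{YJNP}, and for binary memoryless symmetric (BMS)
channels \cite{KRU13,KYMP}. Much less is known about the moving front itself.

The basic result is Theorem~1 of Kudekar, Richardson and Urbanke \cite{KRU}.
It concerns a scalar state, a continuum of positions, and an even kernel
$\omega$ with a regular density. Let the potential be $0$ and $A$ at the two
extreme fixed points. Suppose that there are fixed points in between and that
the potential exceeds $\max\{0,A\}$ at all of them. Then a traveling wave
joins the extreme fixed points, its speed $s$ has the sign of $A$, and
$|s|\ge|A|/\|\omega\|_\infty$. States of higher dimension are treated in
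\cite{KRU} by a Gaussian approximation, and discrete positions by comparison
with the continuum.

This paper has three aims. The first is to remove the restrictions on the
dimension and on the kernel (Theorem~\ref{thm:main}). The second is to find
what replaces the gap condition when it fails (Theorem~\ref{thm:chain}). The
third is to show, with no gap condition, that there is a wave whose speed is
that of the actual decoder (Theorem~\ref{thm:front}), and to apply this to
exact density evolution (DE) on BMS channels (Theorems~\ref{thm:bms}
and~\ref{thm:regular}).

Let us review the closest work. Uniqueness of stationary scalar profiles is
proved in \cite{EMRU}. Aref, Schmalen and ten Brink \cite{AST} bound the speed
on the erasure channel and observe numerically that a front may split into
several waves. El-Khatib and Macris \cite{EM} derive a formula for the speed
on BMS channels from the ansatz that a wave exists and attracts the iteration,
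and they pose the justification of the ansatz as an open problem. Recently
Kasai \cite{Kas} proved an endpoint identity for the potential of monotone
finite-dimensional profiles. He deduced that the decoded region advances, by
an argument which does not pass through a wave.

There is also a general theory of waves for order-preserving maps
\cite{Wei,Yag,FZ}. The theorem of Fang and Zhao \cite{FZ} allows
infinite-dimensional states. It requires strongly stable end states, pairwise
incomparable intermediate fixed points, and a counter-propagation inequality.
To our knowledge these have not been verified for DE on general channels, and
the second can fail already on the erasure channel. Gradient structure is
used to study fronts of parabolic systems in \cite{Ris}.

Several of our tools are borrowed. We solve the wave equation on a bounded
interval and let a normalization select the speed, as in \cite{BNS}. We
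compare profiles by sliding \cite{BN}. Our Lemma~\ref{lem:int} is a one-sided
version of the spatial integration identity of \cite{KRU}, whose authors point
out that its algebra does not depend on the dimension; see also \cite{Kas}.
Chains of waves and the criterion of ordered speeds go back to Fife and McLeod
\cite{FM} for reaction-diffusion equations, where they are now called
propagating terraces \cite{DGM,GR}. The step that joins these tools is the
observation that the error made at the end of the interval has a favorable
sign. This bounds the potential on every plateau of the approximate wave, and
no further information about the fixed points is needed.

We mention three limitations. Our existence theorems assume continuous update
maps, whereas \cite{KRU} allows scalar maps with jumps; for those we improve
only the speed bound. We do not prove that the shape of the decoding profile
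converges, which is the other half of the problem in \cite{EM}. And for small
degrees we do not decide whether the decoding wave on a BMS channel ends at
the largest fixed point or at a smaller one.

Section~\ref{sec:main} states the general results and Section~\ref{sec:ex}
applies them. Section~\ref{sec:proofs} contains the proofs, with three
supporting arguments deferred to the appendices.

\section{Waves in Systems of Arbitrary Dimension}\label{sec:main}

Let $K$ be a finite or countable set, with weights $\gamma_k>0$ that sum to
$1$. Write
\[
\langle u,v\rangle=\sum_k\gamma_ku_kv_k,\qquad |v|=\sum_k\gamma_k|v_k| .
\]
The state space is a closed convex set $X\subset[0,1]^K$. It is compact in the
norm $|\cdot|$. It carries a partial order $\preceq$ whose graph is closed and
convex in $X\times X$, and $v\preceq v'$ implies $v_k\le v_k'$ for all $k$.
Thus limits and averages preserve the order.

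\begin{definition}[Component System]
A component system is a pair of continuous order-preserving maps
$h_f,h_g:X\to X$ together with continuous functions $F,G:X\to\mathbb R$ such
that, for $u\preceq u'$ and $v\preceq v'$,
\begin{equation}\label{eq:grad}
\begin{split}
\langle u'-u,h_f(u)\rangle&\le F(u')-F(u)\le\langle u'-u,h_f(u')\rangle,\\
\langle h_g(v),v'-v\rangle&\le G(v')-G(v)\le\langle h_g(v'),v'-v\rangle .
\end{split}
\end{equation}
Its potential is $\Phi(u,v)=\langle u,v\rangle-F(u)-G(v)$. We write
$h=h_f\circ h_g$ and $U(v)=\Phi(h_g(v),v)$. A \emph{fixed point} is a pair
$p=(u_p,v_p)$ with $u_p=h_g(v_p)$ and $v_p=h_f(u_p)$. Fixed points are ordered
by their second entries.

We call $h_f$ \emph{nondegenerate} if there is a finite set $K_0\subset K$ with
the following property. Whenever $u\preceq u'$ and $h_f(u)\ne h_f(u')$, some
$k\in K_0$ has both $u_k<u'_k$ and $h_f(u)_k<h_f(u')_k$.
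\end{definition}

\begin{example}[Scalar and Vector Systems]
For $X=[0,1]$, any two continuous non-decreasing maps form a component system,
with $F(u)=\int_0^uh_f$ and $G(v)=\int_0^vh_g$. Nondegeneracy is automatic,
and $\Phi$ agrees at fixed points with the potential of \cite{KRU}. For
$X=[0,1]^d$ with the coordinatewise order, \eqref{eq:grad} holds if
$\partial_kF=\gamma_k(h_f)_k$ and $\partial_kG=\gamma_k(h_g)_k$, as for the
recursions of \cite{YJNP}. \hfill$\Box$
\end{example}

A \emph{kernel} is any probability measure $\omega$ on $\mathbb R$. Let $Z$
have law $\omega$ and put
\[
f^\omega(x)=\E f(x-Z),\qquad g_\omega(x)=\E g(x+Z).
\]
The coupled system is
\begin{equation}\label{eq:rec}
g^t=h_g\bigl((f^t)^\omega\bigr),\qquad f^{t+1}=h_f\bigl((g^t)_\omega\bigr),
\end{equation}
abbreviated $f^{t+1}=Tf^t$. An even density gives the system of \cite{KRU}.
If $Z$ is uniform on $\{0,\dots,w-1\}$, the restriction of \eqref{eq:rec} to
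integer $x$ is the usual discrete system of coupling width $w$. Define
\[
Q(t)=\sup_{d}\Prob(d\le Z\le d+t),\qquad a=Q(0).
\]
Thus $a$ is the largest atom of $\omega$, and $Q(t)\to a$ as $t\downarrow0$.
We have $a=0$ for a density and $a=1/w$ for the discrete window.

\begin{definition}[Profiles and Waves]
A \emph{profile} is a non-decreasing right-continuous map $\mathbb R\to X$.
Let $p\prec q$ be fixed points. A \emph{wave from $p$ to $q$ with speed $s$}
is a profile $f$ with $f(-\infty)=v_p$, $f(+\infty)=v_q$ and
\[
f(x)=Tf(x+s)\quad\text{for all }x .
\]
Then $f^t(x)=f(x-st)$ solves \eqref{eq:rec}.
\end{definition}

Fix two fixed points $\zero\prec\one$. Add a constant to $F$ so that
$\Phi(\zero)=0$, and put
\[
A=\Phi(\one),\qquad
N=\langle u_\one-u_\zero,\,v_\one-v_\zero\rangle\le1 .
\]

\begin{definition}[Gap Condition]
The \emph{gap condition} holds if every fixed point $p$ with
$\zero\prec p\prec\one$ satisfies
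\begin{equation}\label{eq:gap}
\Phi(p)>\max\bigl\{0,\ A,\ a+\min\{0,A\}\bigr\}.
\end{equation}
A \emph{connecting orbit} is a monotone two-sided orbit of $h$ whose limits
are $v_\zero$ and $v_\one$, in either order.
\end{definition}

If $a\le|A|$, and in particular if $\omega$ has no atoms, the right side of
\eqref{eq:gap} is just $\max\{0,A\}$.

\begin{theorem}[Existence of Waves]\label{thm:main}
Assume the gap condition. Assume also that $\omega$ has bounded support or
that there is no connecting orbit. Then there is a wave from $\zero$ to
$\one$. Its speed satisfies
\[
sA\ge0,\qquad N\,Q(|s|)\ge|A| .
\]
If $a=0$ and $h_f$ is nondegenerate, then $\sgn s=\sgn A$.
\end{theorem}

\emph{Discussion:} A scalar orbit cannot cross a fixed point, so the
hypotheses of \cite[Theorem~1]{KRU} exclude connecting orbits. Also
$Q(t)\le t\|\omega\|_\infty$. Hence Theorem~\ref{thm:main} contains that
theorem for continuous maps. The speed bound cannot be improved, as we show
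after Lemma~\ref{lem:speed}. The set of fixed points may be infinite, and no
stability, smoothness or strict monotonicity is assumed.

\subsection{Systems without a Gap Condition}

A \emph{chain of length $m$} consists of fixed points
$\zero=p_0\prec p_1\prec\dots\prec p_m=\one$ and waves from $p_{i-1}$ to $p_i$
whose speeds satisfy $s_1\le\dots\le s_m$.

\begin{theorem}[Chains and the Exact Criterion]\label{thm:chain}
Assume that $\omega$ has bounded support and that there are finitely many
fixed points between $\zero$ and $\one$.
\begin{itemize}
\item[A.] A chain exists. If $a=0$, every chain has
$\Phi(p_i)\le\max\{0,A\}$ for all $i$.
\item[B.] Suppose further that $X=[0,1]$, $\zero=(0,0)$ and $\one=(1,1)$. Let
$h_f,h_g$ be strictly increasing and $C^1$ near $0$ and $1$, with
$h_f'h_g'<1$ at both points. Let $\omega$ have a density which is positive
exactly on $(-W,W)$. Then a wave from $\zero$ to $\one$ exists if and only if
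there is no chain of length at least two.
\end{itemize}
\end{theorem}

\subsection{Termination and the Speed of the Front}

Now let $\zero=(0,0)$. Let $\bar v\succeq0$ satisfy $h(\bar v)\preceq\bar v$,
and let $\one$ be the fixed point with $v_\one=\lim_nh^n(\bar v)$. Assume
$\one\ne\zero$. We start \eqref{eq:rec} from the step $f^0$ which equals $0$
for $x<0$ and $\bar v$ for $x\ge0$. In the \emph{terminated} system, $f^t(x)$
is in addition reset to $0$ for $x<0$ after each iteration.

We call $\zero$ \emph{superstable} if there are a constant $C\ge1$ and a
continuous order-preserving function $B:X\to[0,\infty)$ such that
\begin{equation}\label{eq:super}
B(0)=0,\qquad |v|\le B(v),\qquad B(h(v))\le C\,B(v)^2,
\end{equation}
and such that $h_f,h_g$ are $C$-Lipschitz on comparable pairs. Nonzero fixed
points then have $B(v_p)\ge1/C$. Hence $\zero$ is isolated, and
\[
E=\min\{\Phi(p):p\text{ a fixed point},\ \zero\prec p\preceq\one\}
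\]
is attained.

\begin{theorem}[Speed of the Front]\label{thm:front}
Let $\zero$ be superstable and let $\omega$ have bounded support. There is a
wave from $\zero$ to a fixed point $q$, with $\zero\prec q\preceq\one$, whose
speed $s$ has the following properties.
\begin{itemize}
\item[A.] If $\sigma<s$, then $f^t(\sigma t)\to0$. If $\sigma>s$, every limit
point of $f^t(\sigma t)$ lies between $v_q$ and $v_\one$. When $s\ge0$, the
same holds for the terminated system.
\item[B.] No wave from $\zero$ to a fixed point $q'\preceq\one$ has speed less
than $s$.
\item[C.] If the gap condition holds, then $q=\one$.
\item[D.] If $E>a$, then $s>0$ and $Q(s)\ge E$. If $a=0$ and $h_f$ is
nondegenerate, then $\sgn s=\sgn E$.
\end{itemize}
\end{theorem}

\section{Examples}\label{sec:ex}

\subsection{LDPC Codes on General Channels}

Let $\sx$ be a symmetric distribution of a log-likelihood ratio $\alpha$. Put
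$D=\tanh(\alpha/2)$ and $M_k(\sx)=\E D^{2k}$. We identify $\sx$ with the
sequence $(1-M_k(\sx))_{k\ge1}$, take $\gamma_k=1/(2k(2k-1)\ln2)$, and write
$\sx\preceq\sx'$ if $\sx'$ is degraded with respect to $\sx$. The least element
is the perfect message $\Delta_\infty=0$. The greatest is the useless message
$\Delta_0$.

We use the following standard facts \cite[Ch.~4]{RU}, \cite[Sec.~II]{KYMP}.
The identification is affine and injective, and its image $X$ is compact.
Degradation is a closed relation, is defined by linear inequalities, and
decreases every $M_k$. The variable and check convolutions $\varoast$ and
$\boxast$ are bilinear, continuous and order-preserving, and each $M_k$ is
multiplicative under $\boxast$. The entropy is $H(\sx)=|\sx|$, and the duality
rule reads
\begin{equation}\label{eq:dual}
H(\sx\varoast\sy)=H(\sx)+H(\sy)-H(\sx\boxast\sy)=\langle\sx,\sy\rangle .
\end{equation}
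The Bhattacharyya parameter $B(\sx)=\E\sqrt{1-D^2}$ is continuous and
order-preserving. It satisfies $H\le B$, is multiplicative under $\varoast$,
and is subadditive under $\boxast$.

For a channel $\ch$ and edge degree polynomials
$\lambda(t)=\sum_{i\ge2}\lambda_it^{i-1}$ and
$\rho(t)=\sum_{i\ge2}\rho_it^{i-1}$, DE is given by
\[
h_f(\sy)=\ch\varoast\lambda^{\varoast}(\sy),\qquad
h_g(\sx)=\rho^{\boxast}(\sx).
\]
Put
\[
F(\sy)=\sum_i\frac{\lambda_i}{i}H(\ch\varoast\sy^{\varoast i}),\qquad
G(\sx)=\sum_k\gamma_k\int_{M_k(\sx)}^1(1-\rho(t))\,dt .
\]
By \eqref{eq:dual}, the derivative of $F$ along
$\sy_\tau=\sy+\tau(\sy'-\sy)$ is $\langle\sy'-\sy,h_f(\sy_\tau)\rangle$. This
is non-decreasing in $\tau$ when $\sy\preceq\sy'$, which gives \eqref{eq:grad}
for $F$. For $G$ it holds coordinate by coordinate. So DE is a component
system and Theorem~\ref{thm:main} applies to it. The function $U$ is the
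potential used in \cite{EM} and, up to a constant factor, in \cite{KYMP}.

\begin{theorem}[Decoding Waves on BMS Channels]\label{thm:bms}
Let all variable degrees be at least three. Let $\ch$ be any BMS channel on
which uncoupled DE converges to $\sx_{\rm BP}\ne\Delta_\infty$, and let
$\omega$ have bounded support. Then $h_f$ is nondegenerate, and all
conclusions of Theorem~\ref{thm:front} hold with $\bar v=\Delta_0$ and
$v_\one=\sx_{\rm BP}$.

In particular, for every coupling width $w$, discrete DE has an exact
solution $f(i-st)$, $i\in\mathbb Z$, joining $\Delta_\infty$ to a nontrivial
fixed point. If $wE>1$, the front of the terminated decoder has asymptotic
speed $s$, and $s\ge wE-1$.
\end{theorem}
\begin{IEEEproof}
We have $B(h(\sx))\le B(h_g(\sx))^2\le\rho'(1)^2B(\sx)^2$. The map $h_g$ is
$\rho'(1)$-Lipschitz in each coordinate. For $\sy\preceq\sy'$, telescope
$\sy'^{\varoast(i-1)}-\sy^{\varoast(i-1)}$ and use
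$H(\mathsf z\varoast(\sy'-\sy))=\langle\mathsf z,\sy'-\sy\rangle\le|\sy'-\sy|$.
This gives
\begin{equation}\label{eq:lip}
|h_f(\sy')-h_f(\sy)|\le\lambda'(1)\,|\sy'-\sy| .
\end{equation}
So $\zero$ is superstable.

With a uniform input, the posterior mean of the bit under a degraded channel
is a conditional expectation of the posterior mean under the original channel.
Their second moments are the two values of $M_1$. If these agree, the posterior
means agree almost surely, and the two distributions are equal. Hence strict
degradation strictly changes the first coordinate, and $h_f$ is nondegenerate
with $K_0=\{1\}$. Finally, $Q(s)\le(s+1)/w$ for the discrete window.
\end{IEEEproof}

For large degrees the gap condition can be verified uniformly in the channel.

\begin{theorem}[Regular Ensembles]\label{thm:regular}
For $\theta,\delta\in(0,1)$ there is $r_0$ with the following property. Take an
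$(l,r)$-regular ensemble with $r\ge r_0$ and $\theta r\le l\le r$, any BMS
channel with $H(\ch)\ge\delta$, and any kernel of bounded support with
$a\le\min\{\theta,\delta\}/(3l)$. Then $\sx_{\rm BP}\ne\Delta_\infty$ and the
gap condition holds. Hence the wave of Theorem~\ref{thm:bms} joins
$\Delta_\infty$ to $\sx_{\rm BP}$.
\end{theorem}
The proof is in Appendix~\ref{app:regular}.

\subsection{A Scalar System without Positive Gap}

The positive gap condition of \cite{KRU} asks that $\Phi(p)\ge\max\{0,A\}$ at
the intermediate fixed points. It is conjectured there that this is not
necessary for a moving wave. The following system violates it, and yet has a
wave for \emph{every} even atomless kernel of bounded support.

Let $h_f=h_g$ be the piecewise linear function through
\[
(0,0),\ (0.45,0),\ (0.5,0.5),\ (0.85,0.5),\ (0.9,1),\ (1,1).
\]
The fixed points are $(v,v)$ with $v\in\{0,\frac12,\frac89,1\}$, and
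$\Phi(v,v)=2\int_0^v(t-h_f(t))\,dt$. Thus
\[
\Phi(\tfrac12,\tfrac12)=0.225<A=0.35<\Phi(\tfrac89,\tfrac89).
\]
By Theorem~\ref{thm:chain}A there is either a wave from $0$ to $1$ or a chain
through $0,\frac12,1$. We exclude the latter.

Choose $d_1>d_2$ with $\Prob(Z\le d_1)=0.9$ and $\Prob(Z\le d_2)=0.8$. A wave
$f$ from $0$ to $\frac12$ vanishes on a maximal half-line $(-\infty,x_1]$. For
$x\le x_1+d_1$ we have $f^\omega(x)\le0.45$, so $h_g(f^\omega(x))=0$. Repeating
this step, $Tf$ vanishes up to $x_1+2d_1$. Hence $s_1\ge2d_1$. A wave $f$ from
$\frac12$ to $1$ equals $1$ on a maximal half-line $[x_2,\infty)$. For
$x\ge x_2+d_2$ we have $f^\omega(x)\ge0.9$, and in the same way $Tf=1$ from
$x_2+2d_2$ on. Hence $s_2\le2d_2<s_1$, and the two waves do not form a chain.

\section{Analysis and Proofs}\label{sec:proofs}

\subsection{Outline}

Section~\ref{sec:not} records compactness and symmetry properties.
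Section~\ref{sec:int} bounds the potential along a supersolution of the wave
equation, and Section~\ref{sec:speed} deduces the speed bounds.
Section~\ref{sec:pin} constructs approximate waves on bounded intervals. The
remaining three subsections obtain Theorems~\ref{thm:main}--\ref{thm:front} by
letting the interval grow.

\subsection{Notation and Elementary Facts}\label{sec:not}

For profiles, $f_n\to f$ means convergence almost everywhere. By monotonicity
it implies $f_n(x_n)\to f(x)$ whenever $x_n\to x$ and $f$ is continuous at
$x$. By Helly's theorem and a diagonal argument, every sequence of profiles
has a convergent subsequence. We pass to subsequences without renaming them.

The two averages and $T$ map profiles to profiles. By Fubini's theorem and
dominated convergence they preserve convergence, as do convergent sequences of
shifts. Profiles that agree almost everywhere are equal. Since
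$Tf(\pm\infty)=h(f(\pm\infty))$, a profile satisfying the wave equation near
$+\infty$ or $-\infty$ tends to a fixed point there. We write
\[
m(f)=\tfrac12\int_{-1}^1|f(x)|\,dx .
\]

\emph{Reflection.} Replace each state $v$ by $1-v$ and reverse the order.
Replace $h_f(u)$ by $1-h_f(1-u)$ and $F(u)$ by $F(1-u)+|u|$, and do the same
with $h_g$ and $G$. Replace $Z$ by $-Z$, and $f(x)$ by the right-continuous
version of $1-f(-x)$. The result is again a coupled system. The potential at
corresponding points changes by a constant, $Q$ is unchanged, $\zero$ and
$\one$ are exchanged, and speeds change sign. The hypotheses of
Theorems~\ref{thm:main} and~\ref{thm:chain}, and nondegeneracy, are preserved.

\emph{Descent.} If $v'=h(v)\preceq v$, put $u=h_g(v)$ and $u'=h_g(v')$. Then
\eqref{eq:grad} gives
\begin{equation}\label{eq:descent}
U(v)-U(v')\ge\langle u,v\rangle-\langle u',v'\rangle
-\langle u-u',v'\rangle-\langle u,v-v'\rangle=0 .
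\end{equation}

\subsection{One-Sided Spatial Integration}\label{sec:int}

Given profiles $f,g$ and $s\in\mathbb R$, put $\hat g(x)=g_\omega(x+s)$ and
\begin{align*}
e(z)&=\E\,\bigl|f(z+|Z|+|s|)-f(z-|Z|)\bigr|,\\
\Psi&=\langle g,f^\omega\rangle+\langle\hat g,f\rangle-\langle g,f\rangle
-F(\hat g)-G(f^\omega)-e .
\end{align*}
The function $\Psi$ is a local version of the potential, in the sense that
\begin{equation}\label{eq:ends}
\Psi(z)\to\Phi(g(\pm\infty),f(\pm\infty))\quad\text{as }z\to\pm\infty .
\end{equation}
Let $\mu(dx,dy)=\sum_k\gamma_k\,df_k(x)\,dg_k(y)$, a positive measure of mass
at most $1$. Let $\kappa_s(d)=\Prob(Z<d)-\Prob(Z\le d-s)$. Then
\begin{equation}\label{eq:kappa}
\kappa_s(d)=
\begin{cases}
\Prob(d-s<Z<d)\ \ge\ 0,&s>0,\\
-\Prob(d\le Z\le d+|s|)\ \ge\ -Q(|s|),&s\le0 .
\end{cases}
\end{equation}

\begin{lemma}[One-Sided Integration]\label{lem:int}
If $g\succeq h_g(f^\omega)$ and $f\succeq h_f(\hat g)$ on $(z,\infty)$, then
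\[
\Psi(z)+\int_{x>z,\ y>z}\kappa_s(y-x)\,d\mu\le\Phi(g(+\infty),f(+\infty)).
\]
\end{lemma}
The proof is in Appendix~\ref{app:int}. The following consequence controls the
plateaus that can form in a limit.

\begin{corollary}[Potential of a Plateau]\label{cor:plateau}
Let $f_n\to f$, $s_n\to s$ and $y_n\to-\infty$. Suppose that
$f_n\succeq Tf_n(\cdot+s_n)$ on $(y_n,\infty)$ and that
$U(f_n(+\infty))\to A$. If all $s_n>0$, then $U(f(\pm\infty))\le A$. If $s=0$,
then $U(f(\pm\infty))\le A+a$.
\end{corollary}
\begin{IEEEproof}
Take $g_n=h_g(f_n^\omega)$ and $g=h_g(f^\omega)$. The corresponding functions
satisfy $\Psi_n(z)\to\Psi(z)$ for almost every $z$. By Lemma~\ref{lem:int} and
\eqref{eq:kappa}, for fixed $z$ and large $n$ we have
$\Psi_n(z)\le U(f_n(+\infty))+Q(|s_n|)$, and the last term can be dropped if
$s_n>0$. Let $n\to\infty$ and then use \eqref{eq:ends}.
\end{IEEEproof}

\subsection{Bounds on the Speed}\label{sec:speed}

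\begin{lemma}\label{lem:speed}
Let $f$ be a wave from $p$ to $q$ with speed $s$, and let
$\Delta=\Phi(q)-\Phi(p)$. Then
\[
s\Delta\ge0,\qquad|\Delta|\le\langle u_q-u_p,v_q-v_p\rangle\,Q(|s|).
\]
If $a=0$ and $h_f$ is nondegenerate, then $\sgn s=\sgn\Delta$.
\end{lemma}
\begin{IEEEproof}
Take $g=h_g(f^\omega)$ and let $z\to-\infty$ in Lemma~\ref{lem:int}. This gives
$\Delta\ge\int\kappa_s(y-x)\,d\mu$, where $\mu$ has mass
$\nu=\langle u_q-u_p,v_q-v_p\rangle$. So $\Delta\ge0$ if $s>0$, and
$\Delta\ge-\nu Q(|s|)$ if $s\le0$. By reflection, $\Delta\le0$ if $s<0$, and
$\Delta\le\nu Q(s)$ if $s\ge0$. This proves the two inequalities.

For the last claim it remains, by reflection, to show that $s>0$ implies
$\Delta>0$. The measure $d\hat g_k$ is the image of $dg_k\otimes\omega$ under
$(y,Z)\mapsto y-Z-s$. Therefore
\begin{equation}\label{eq:diss}
\int\kappa_s(y-x)\,d\mu
=\sum_k\gamma_k\,(d\hat g_k\otimes df_k)\{(t,x):t<x<t+s\}.
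\end{equation}
As $a=0$, both $\hat g$ and $f=h_f(\hat g)$ are continuous. The points near
which $f$ is not constant therefore form a nonempty perfect set, which is
uncountable. Nondegeneracy, applied to shrinking intervals, puts each such
point in the supports of both $d\hat g_k$ and $df_k$ for some $k\in K_0$. For
some $k$ the two supports thus share uncountably many points, and among them
are points $t<x<t+s$. The open set in \eqref{eq:diss} then has positive
measure.
\end{IEEEproof}

\emph{Discussion:} Lemma~\ref{lem:int} does not use continuity of $h_f$ or
$h_g$. For the waves of \cite[Theorem~1]{KRU}, its hypotheses hold for the
right-continuous versions of the profiles and of their reflections. So
$Q(|s|)\ge|A|$ holds for those waves too. In that class the bound is attained.
Let $\omega$ have an everywhere positive density, with distribution function
$\Omega$, and let $s>0$. Let $h_g$ and $h_f$ be unit steps at $\Omega(d)$ and
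$1-\Omega(d-s)$. Then the unit step profile is a wave of speed $s$, and
$A=\Omega(d)-\Omega(d-s)$. This equals $Q(s)$ for a maximizing $d$.

\subsection{Waves on a Bounded Interval}\label{sec:pin}

\begin{lemma}[Pinned Profiles]\label{lem:pin}
Let $p\prec\one$ be a fixed point, and let $\bar v\succeq v_\one$ satisfy
$h(\bar v)\preceq\bar v$. Let $|v_p|<\eta<|v_\one|$ and $M,L>1$. There are a
real number $s$ and a profile $f$ with $m(f)=\eta$ and
\begin{equation}\label{eq:pin}
f(x)=\begin{cases}v_p,&x<-M,\\ Tf(x+s),&-M\le x<L,\\ \bar v,&x\ge L .\end{cases}
\end{equation}
We have $f\succeq Tf(\cdot+s)$ on $[-M,\infty)$. If $|Z|\le W$, then
$|s|\le2W$.
\end{lemma}
\begin{IEEEproof}
Let $P$ be the set of profiles with the prescribed values outside $[-M,L)$. It
is convex, and it is compact in the norm $\int_{-M}^L|f|$. Let $R(f,s)$ be the
right side of \eqref{eq:pin}. Since
$v_p\preceq Tf\preceq h(\bar v)\preceq\bar v$, this defines a continuous map
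$P\times\mathbb R\to P$.

Every $f\in P$ lies between the two steps from $v_p$ to $\bar v$ located at
$L$ and at $-M$. Hence, uniformly on $P$, $m(R(f,s))$ tends to $|v_p|$ as
$s\to-\infty$ and to $|h(\bar v)|\ge|v_\one|$ as $s\to+\infty$. Choose $S>0$
with $m(R(f,-S))<\eta<m(R(f,S))$ for all $f\in P$. Let $\pi$ be the projection
of $\mathbb R$ onto $[-S,S]$. By Schauder's theorem, the map
\[
(f,s)\mapsto\Bigl(R(f,s),\ \pi\bigl(s+\eta-m(R(f,s))\bigr)\Bigr)
\]
has a fixed point in $P\times[-S,S]$. The choice of $S$ rules out $s=\pm S$.
So $f=R(f,s)$ and $m(f)=\eta$. The inequality on $[-M,\infty)$ follows from
$Tf\preceq\bar v$.

If $|Z|\le W$, then $Tf(x)$ depends only on $f$ on $[x-2W,x+2W]$. If $s>2W$,
the inequality $f\succeq v_\one$ therefore spreads from $L$ to $-M$ in steps of
length $s-2W$. If $s<-2W$, the equality $f=v_p$ spreads from $-M$ to $L$. Both
contradict $m(f)=\eta$.
\end{IEEEproof}

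\subsection{Proof of Theorem~\ref{thm:main}}

Fix $\eta$ with $|v_\zero|<\eta<|v_\one|$. Let $(f_n,s_n)$ be given by
Lemma~\ref{lem:pin} with $p=\zero$, $\bar v=v_\one$ and $M=L=n$. After passing
to a subsequence and reflecting if necessary, one of two cases holds:
\begin{itemize}
\item all $s_n>0$, and we put $\beta=A$;
\item all $s_n=0$ and $A\le0$, and we put $\beta=A+a$.
\end{itemize}
In both cases the gap condition says that no fixed point strictly between
$\zero$ and $\one$ has potential at most $\beta$.

Since $Tf_n$ is non-decreasing, $f_n\succeq Tf_n(\cdot+\min\{s_n,1\})$ on
$[-n,\infty)$. Corollary~\ref{cor:plateau} therefore gives
\begin{equation}\label{eq:plateau}
U(f(\pm\infty))\le\beta\quad\text{whenever }z_n\ge0\text{ and }
f_n(z_n+\cdot)\to f .
\end{equation}

Suppose first that $s_n$ has a bounded subsequence, as it does when $\omega$
has bounded support. Take limits $s_n\to s$ and $f_n\to f$. Then
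$f=Tf(\cdot+s)$ and $m(f)=\eta$. Both ends of $f$ are fixed points, and by
\eqref{eq:plateau} each is $\zero$ or $\one$. Since
$|f(-\infty)|\le\eta\le|f(+\infty)|$, the profile $f$ is a wave from $\zero$ to
$\one$. Lemma~\ref{lem:speed} gives the claims about its speed.

Suppose now that $s_n\to\infty$. We construct a connecting orbit, contrary to
hypothesis. By a diagonal argument, $f_n(js_n+\cdot)\to f^{(j)}$ for every
$j\ge0$. Let $\chi$ be the step from $v_\zero$ to $v_\one$ at the origin. For
$x\ge n$ we have $T\chi(s_n)\preceq Tf_n(x+s_n)\preceq v_\one=f_n(x)$, and
$T\chi(s_n)\to v_\one$. Hence $f_n-Tf_n(\cdot+s_n)\to0$ uniformly on
$[-n,\infty)$, and so
\[
f^{(j)}=Tf^{(j+1)} .
\]
Monotonicity of $f_n$ gives $f^{(j)}(+\infty)\preceq f^{(j+1)}(-\infty)$. The
states $\xi_j=f^{(j)}(-\infty)$ therefore satisfy
\[
\xi_j=h(\xi_{j+1})\preceq\xi_{j+1},\qquad|\xi_0|\le\eta\le|\xi_1| ,
\]
and $U(\xi_j)\le\beta$ by \eqref{eq:plateau}. Put $\xi_{-j}=h^j(\xi_0)$ for
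$j>0$. The two-sided sequence is monotone, and by \eqref{eq:descent} the bound
$U\le\beta$ holds along all of it. Its two limits are fixed points with
potential at most $\beta$, and their norms lie on opposite sides of $\eta$.
They are therefore $v_\zero$ and $v_\one$. This is a connecting orbit.
\hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:chain}}

We prove part A here and part B in Appendix~\ref{app:nec}. Let $|Z|\le W$.
Only fixed points between $\zero$ and $\one$ are considered.

Let $p\prec\one$ be a fixed point. A \emph{barrier} for $p$ with speed $\sigma$
is a profile $b$ with
\[
b(-\infty)=v_p,\qquad b=v_\one\text{ on }[0,\infty),\qquad
b\succeq Tb(\cdot+\sigma).
\]
The step profile is a barrier for $\sigma=-2W$. The last paragraph of the
proof of Lemma~\ref{lem:pin} shows that there is none for $\sigma>2W$. Let
$s(p)$ be the supremum of the speeds of barriers for $p$.

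Choose $\eta>|v_p|$ so that no fixed point has norm in $(|v_p|,\eta]$. Apply
Lemma~\ref{lem:pin} with $\bar v=v_\one$, and let $M\to\infty$ with $L$ fixed.
A limit $(b_L,s_L)$ has $m(b_L)=\eta$ and satisfies the wave equation on
$(-\infty,L)$. Its left end is a fixed point above $p$ of norm at most $\eta$,
so it is $p$. Hence $b_L(L+\cdot)$ is a barrier and $s_L\le s(p)$.

\emph{Step 1: $s_L\to s(p)$.} Let $b$ be a barrier with speed $\sigma$, and let
$(f,s)$ be one of the pinned profiles, with $s<\sigma$. The inequality
$f\preceq b(\cdot-\tau)$ holds for $\tau=-M$. If it holds for some $\tau$, then
on $[-M,L)$
\[
f(x)=Tf(x+s)\preceq Tb(x+s-\tau)\preceq b\bigl(x-\tau-(\sigma-s)\bigr).
\]
In view of the boundary values of $f$, it then holds everywhere with $\tau$
replaced by $\min\{\tau+\sigma-s,L\}$. After finitely many steps we obtain
$f\preceq b(\cdot-L)$, so that $\eta\le|b(1-L)|$. This is false for large $L$,
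whatever the value of $M$. So $s_L\ge\sigma$ for large $L$, which proves the
step.

\emph{Step 2: extracting waves.} A limit of $b_L$ as $L\to\infty$ is a wave of
speed $s(p)$ from $p$ to a fixed point of norm at least $\eta$. More generally,
suppose that $b_L(z_L+\cdot)$ converges to a wave ending at $q\ne\one$. Choose
$\eta'>|v_q|$ so that no fixed point has norm in $(|v_q|,\eta']$. By
continuity there is $z_L'<L+1$ with $m(b_L(z_L'+\cdot))=\eta'$. Since
$\eta'>|v_q|$, we have $z_L'-z_L\to\infty$.

Pass to limits $b_L(z_L'+\cdot)\to f'$ and $L-z_L'\to d\in[-1,\infty]$. The left
end of $f'$ is a fixed point above $q$ of norm at most $\eta'$, so it is $q$.
If $d=\infty$, then $f'$ is a further wave of speed $s(p)$, starting at $q$, and
we repeat Step~2 with it. If $d<\infty$, then $f'(d+\cdot)$ is a barrier for $q$
with speed $s(p)$. In that case $s(q)\ge s(p)$, and we restart the whole
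construction with $q$ in place of $p$.

Begin with $p=\zero$. Each wave ends at a strictly larger fixed point, and the
speeds never decrease. After finitely many waves we reach $\one$, so a chain
exists.

Finally let $a=0$, and apply Lemma~\ref{lem:speed} to the waves of any chain.
If $s_i\le0$, the potential does not increase from $p_0$ to $p_i$, so
$\Phi(p_i)\le0$. If $s_i>0$, it does not decrease from $p_i$ to $p_m$, so
$\Phi(p_i)\le A$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:front}}

Let $|Z|\le W$. Choose $\eta>0$ smaller than the norm of every nonzero fixed
point. Apply Lemma~\ref{lem:pin} with $p=\zero$, $L=n$ and right boundary value
$h^n(\bar v)$, and let $M\to\infty$. We obtain $(b_n,s_n)$ with $|s_n|\le2W$,
$m(b_n)=\eta$, $b_n=h^n(\bar v)$ on $[n,\infty)$, and
\[
b_n\succeq Tb_n(\cdot+s_n),\quad\text{with equality on }(-\infty,n).
\]
The choice of $\eta$ forces $b_n(-\infty)=0$. Pass to limits $b_n\to f$ and
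$s_n\to s$. Again $f(-\infty)=0$, and $m(f)=\eta$. So $f$ is a wave of speed $s$
from $\zero$ to a fixed point $q$ with $\zero\prec q\preceq\one$.

\emph{Behind the front.} Let $\sigma<s$ and fix $n$ with $s_n>\sigma$. The
$n$th iterate $f^n$ vanishes for $x<-2Wn$ and is bounded by $h^n(\bar v)$. So
$f^n\preceq b_n(\cdot+c)$ with $c=n+2Wn$. By induction,
\[
f^t(x)\preceq b_n\bigl(x+c-s_n(t-n)\bigr)\quad\text{for }t\ge n .
\]
Hence $f^t(\sigma t)\to0$. Termination only decreases $f^t$.

\emph{Ahead of the front.} Let $\varphi$ be any wave from $\zero$ to some
$q'\preceq\one$, with speed $s'$. Put $R=2W+|s'|+1$. Then
$\varphi(x)\preceq h(\varphi(x+R))$, and \eqref{eq:super} gives
\[
C\,B(\varphi(x))\le\bigl(C\,B(\varphi(x+R))\bigr)^2 .
\]
Translate $\varphi$ so that $C\,B(\varphi(0))\le\frac12$. Then
$|\varphi(-jR)|\le2^{-2^j}$ for all integers $j\ge0$.

Let $\psi_j^0$ equal $\varphi(\cdot-jR)$ on $[0,\infty)$ and $0$ elsewhere, and
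let $\psi_j^t$ be its iterates. They lie below both $f^t$ and
$\varphi(\cdot-jR-s't)$. On comparable profiles, $T$ is $C^2$-Lipschitz in the
supremum norm. Therefore
\begin{equation}\label{eq:shadow}
\sup_x\bigl|\varphi(x-jR-s't)-\psi_j^t(x)\bigr|\le C^{2t}\,2^{-2^j}.
\end{equation}
If $s'\ge0$, this also holds for the terminated iterates, because
$|\varphi(x-jR-s't)|\le2^{-2^j}$ for $x<0$.

Given $t$, take $j=\lceil2\log_2t\rceil$. The right side of \eqref{eq:shadow}
then tends to $0$, and $jR=o(t)$. So $\psi_j^t(\sigma t)\to v_{q'}$ for
$\sigma>s'$. Since $\psi_j^t\preceq f^t\preceq h^t(\bar v)$, all limit points of
$f^t(\sigma t)$ lie between $v_{q'}$ and $v_\one$. Taking $\varphi=f$ completes
part A. If some $\varphi$ had $s'<s$, any $\sigma\in(s',s)$ would give a
contradiction. This proves part B.

\emph{The end point.} We have $U(h^n(\bar v))\to A$.
Corollary~\ref{cor:plateau}, applied to $b_n$, and Lemma~\ref{lem:speed} give
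\begin{equation}\label{eq:endpoint}
\Phi(q)\le\begin{cases}A,&s>0,\\ a+\min\{0,A\},&s=0,\\ 0,&s<0.\end{cases}
\end{equation}
This proves part C.

\emph{The sign.} We have $\Phi(q)\ge E$. If $E>a$, Lemma~\ref{lem:speed}
therefore gives $s>0$ and $Q(s)\ge E$. Now let $a=0$ and let $h_f$ be
nondegenerate. Then $\sgn s=\sgn\Phi(q)\ge\sgn E$. For the reverse inequality,
let $p$ attain $E$, and repeat the construction with $\bar v=v_p$. This gives a
wave from $\zero$ to some $q'\preceq p$ with a speed $s'$, and $s\le s'$ by
part B. If $s'<0$, then $\sgn s=-1\le\sgn E$. If $s'\ge0$, then
\eqref{eq:endpoint} for this wave reads $\Phi(q')\le E$. Hence
$\sgn s\le\sgn s'=\sgn\Phi(q')\le\sgn E$. \hfill$\blacksquare$

\appendices

\section{Proof of the Integration Inequality}\label{app:int}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:int}]
Write $f_\infty=f(+\infty)$ and $g_\infty=g(+\infty)$. Put $t_j=z+j\epsilon$.
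By \eqref{eq:grad} and the hypothesis, for $j\ge1$,
\[
G(f^\omega(t_j))-G(f^\omega(t_{j-1}))
\le\langle g(t_j),f^\omega(t_j)-f^\omega(t_{j-1})\rangle .
\]
Sum over $j$ and let $\epsilon\to0$. Since $g$ is right-continuous, dominated
convergence gives
\[
G(f_\infty)-G(f^\omega(z))\le\sum_k\gamma_k\int_{(z,\infty)}g_k(t)\,df^\omega_k(t).
\]
Now $g_k(t)=g_k(z)+dg_k((z,t])$, and $df_k^\omega$ is the image of
$df_k\otimes\omega$ under $(x,Z)\mapsto x+Z$. Hence
\begin{equation}\label{eq:G}
G(f_\infty)-G(f^\omega(z))\le\langle g(z),f_\infty-f^\omega(z)\rangle
+(\mu\otimes\omega)(S_1),
\end{equation}
where $S_1=\{(x,y,Z):z<y\le x+Z\}$. In the same way, since $d\hat g_k$ is the
image of $dg_k\otimes\omega$ under $(y,Z)\mapsto y-Z-s$,
\begin{equation}\label{eq:F}
F(g_\infty)-F(\hat g(z))\le\langle g_\infty-\hat g(z),f(z)\rangle
+(\mu\otimes\omega)(S_2),
\end{equation}
where $S_2=\{(x,y,Z):z<x\le y-Z-s\}$.

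For $(x,y)$ in the quadrant $x>z$, $y>z$, the $\omega$-measures of the sections
of $S_1$ and $S_2$ add up to
\[
\Prob(Z\ge y-x)+\Prob(Z\le y-x-s)=1-\kappa_s(y-x).
\]
The quadrant has $\mu$-measure $\langle g_\infty-g(z),f_\infty-f(z)\rangle$.
Outside it, points of $S_1$ satisfy $z-|Z|<x\le z$, and points of $S_2$ satisfy
$z<x\le z+|Z|+|s|$. Each $dg_k$ has mass at most $1$, so these two parts have
total measure at most $e(z)$. Thus
\[
(\mu\otimes\omega)(S_1)+(\mu\otimes\omega)(S_2)
\le\langle g_\infty-g(z),f_\infty-f(z)\rangle
-\int_{x,y>z}\kappa_s(y-x)\,d\mu+e(z).
\]
Add \eqref{eq:G} and \eqref{eq:F} and insert this bound. The three bilinear
terms sum to
\[
\langle g_\infty,f_\infty\rangle-\langle g(z),f^\omega(z)\rangle
-\langle\hat g(z),f(z)\rangle+\langle g(z),f(z)\rangle .
\]
Rearranging gives the lemma.
\end{IEEEproof}

\section{Necessity of the Speed Criterion}\label{app:nec}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:chain}B]
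If there is no chain of length at least two, part A gives a wave. Conversely,
let $f$ be a wave from $\zero$ to $\one$ with speed $s$. We show that every wave
$\varphi$ from $\zero$ to some $p\prec\one$ has speed greater than $s$. By
reflection, every wave from some $p\succ\zero$ to $\one$ then has speed less
than $s$. A chain of length $m\ge2$ would have $s_1>s>s_m$, which is impossible.

Suppose that the speed of $\varphi$ is at most $s$. Then
$\varphi_\tau=\varphi(\cdot-\tau)$ satisfies
$\varphi_\tau\le T\varphi_\tau(\cdot+s)$. Both $f$ and $\varphi$ are continuous.
Since $h_f'(0)h_g'(0)<1$, there are $\delta>0$ and $\theta<1$ such that
\[
|T\psi(x)-T\psi'(x)|\le\theta\sup|\psi-\psi'|
\]
whenever $\psi,\psi'\le\delta$ on $[x-2W,x+2W]$. In particular $h(v)<v$ on
$(0,\delta]$. It follows that $s>-2W$, since otherwise $f(x)\le h(f(x))$ for all
$x$. Put $R=2W+|s|$.

We first claim that
\begin{equation}\label{eq:tail}
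\varphi_\tau\le f\text{ on }[x_0,\infty)\ \text{ and }\
\varphi_\tau(x_0+R)\le\delta\quad\Longrightarrow\quad
\varphi_\tau\le f\text{ on }\mathbb R .
\end{equation}
Indeed, let $\epsilon=\sup(\varphi_\tau-f)^+$. For $x<x_0$,
\[
\varphi_\tau(x)-f(x)\le T\varphi_\tau(x+s)-T(\min\{\varphi_\tau,f\})(x+s)
\le\theta\epsilon .
\]
So $\epsilon\le\theta\epsilon$, and $\epsilon=0$.

Taking $x_0$ with $f(x_0)\ge v_p$ in \eqref{eq:tail}, we see that
$\varphi_\tau\le f$ for large $\tau$. This fails as $\tau\to-\infty$, so there is
a least $\tau$ for which it holds. Call it $\tau^*$.

Suppose that $\varphi_{\tau^*}(x)=f(x)$ for some $x$. Then
$T\varphi_{\tau^*}(x+s)=Tf(x+s)$. Since $h_f,h_g$ are strictly increasing and the
density is positive on $(-W,W)$, the two profiles agree on $[x+s-2W,x+s+2W]$.
As $s+2W>0$, they then agree at arbitrarily large points, contrary to $v_p<1$.

So $\varphi_{\tau^*}<f$ everywhere, and also at $+\infty$. Choose $x_0$ with
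$\varphi_{\tau^*}(x_0+R+1)\le\delta$. For $\tau$ slightly below $\tau^*$, both
hypotheses of \eqref{eq:tail} hold. This contradicts the minimality of $\tau^*$.
\end{IEEEproof}

\section{The Gap Condition for Large Degrees}\label{app:regular}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:regular}]
All $o(1)$ terms refer to $r\to\infty$ and are uniform in $l$, in the channel
and in the fixed point. Write $m_k=M_k(\sx)$ and
$\sy=h_g(\sx)=\sx^{\boxast(r-1)}$. We have $m_1^k\le m_k\le m_1$, the first by
Jensen's inequality. Hence
\begin{equation}\label{eq:Hm}
H(\sx)\le\sum_k\gamma_k(1-m_1^k),
\end{equation}
and the right side tends to $0$ as $m_1\to1$. At a fixed point,
$F(\sy)=\langle\sy,\sx\rangle/l$ by \eqref{eq:dual}. Substituting this and the
formula for $G$ gives
\begin{equation}\label{eq:regpot}
l\,\Phi=\frac lr\Bigl(1-\sum_k\gamma_km_k^r\Bigr)
-(l-1)\sum_k\gamma_km_k^{r-1}(1-m_k)-H(\sx).
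\end{equation}

\emph{The largest fixed point.} By \eqref{eq:Hm} there is $\zeta<1$, depending
only on $\delta$, such that $H(\sx)\ge\delta/2$ implies $m_1\le\zeta$. In that
case $|\Delta_0-\sy|\le\zeta^{r-1}$. Since $h_f(\Delta_0)=\ch$, the bound
\eqref{eq:lip} gives
\[
H(h(\sx))\ge H(\ch)-(l-1)\zeta^{r-1}\ge\delta/2
\]
for large $r$. Induction from $\Delta_0$ shows that
$H(\sx_{\rm BP})\ge\delta/2$. By \eqref{eq:regpot}, $lA\le l/r-\delta/2$. As
$l/r\ge\theta$, we obtain
\begin{equation}\label{eq:top}
l\max\{0,A\}\le l/r-\tfrac12\min\{\theta,\delta\}.
\end{equation}

\emph{The intermediate fixed points.} Let $\sx$ be a fixed point with
$\Delta_\infty\prec\sx\prec\sx_{\rm BP}$. All moments of $\sx$ and $\sx_{\rm BP}$
are at most $m_1$. By \eqref{eq:lip} and the mean value theorem,
\[
0<|\sx_{\rm BP}-\sx|\le(l-1)(r-1)\,m_1^{r-2}\,|\sx_{\rm BP}-\sx| .
\]
So $m_1\ge r^{-2/(r-2)}=1-o(1)$, and $H(\sx)=o(1)$ by \eqref{eq:Hm}.

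Next, $0<B(\sy)\le(r-1)B(\sx)\le(r-1)B(\sy)^{l-1}$. So
$B(\sy)\ge r^{-1/(l-2)}=1-o(1)$. By Jensen's inequality, the numbers
$t_k=m_k^{r-1}$ satisfy
\[
t_k\le M_1(\sy)\le1-B(\sy)^2=o(1)
\]
uniformly in $k$. Since $l\le r$ and $1-m_k\le\ln(1/m_k)$, we also have
\[
(l-1)\,m_k^{r-1}(1-m_k)\le t_k\ln(1/t_k)=o(1).
\]
Thus \eqref{eq:regpot} gives $l\,\Phi\ge l/r-o(1)$. Together with \eqref{eq:top},
for large $r$,
\[
\Phi>\max\{0,A\}+\frac{\min\{\theta,\delta\}}{3l}\ge\max\{0,A\}+a .
\]
This implies \eqref{eq:gap}. The last claim is Theorem~\ref{thm:front}C.
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{KRU11} S. Kudekar, T. Richardson and R. Urbanke, ``Threshold saturation
via spatial coupling: Why convolutional LDPC ensembles perform so well over the
BEC,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
\bibitem{YJNP} A. Yedla, Y.-Y. Jian, P. S. Nguyen and H. D. Pfister, ``A simple
proof of threshold saturation for coupled vector recursions,'' arXiv:1208.4080.
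\bibitem{KRU13} S. Kudekar, T. Richardson and R. Urbanke, ``Spatially coupled
ensembles universally achieve capacity under belief propagation,''
\emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
\bibitem{KYMP} S. Kumar, A. J. Young, N. Macris and H. D. Pfister, ``Threshold
saturation for spatially-coupled LDPC and LDGM codes on BMS channels,''
\emph{IEEE Trans. Inf. Theory}, vol.~60, 2014; arXiv:1309.7543.
\bibitem{KRU} S. Kudekar, T. Richardson and R. Urbanke, ``Wave-like solutions of
general one-dimensional spatially coupled systems,'' arXiv:1208.5273;
\emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
\bibitem{EMRU} R. El-Khatib, N. Macris, T. Richardson and R. Urbanke,
``Displacement convexity in spatially coupled scalar recursions,''
arXiv:1701.04651.
\bibitem{AST} V. Aref, L. Schmalen and S. ten Brink, ``On the convergence speed
of spatially coupled LDPC ensembles,'' arXiv:1307.3780.
\bibitem{EM} R. El-Khatib and N. Macris, ``The velocity of the propagating wave
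for spatially coupled systems with applications to LDPC codes,''
arXiv:1701.04318.
\bibitem{Kas} K. Kasai, ``Threshold saturation from a bounded region in
multidimensional spatially coupled codes over the BEC,'' arXiv:2609.24568.
\bibitem{Wei} H. F. Weinberger, ``Long-time behavior of a class of biological
models,'' \emph{SIAM J. Math. Anal.}, vol.~13, 1982.
\bibitem{Yag} H. Yagisita, ``Existence of traveling wave solutions for a nonlocal
bistable equation: an abstract approach,'' arXiv:0810.3398.
\bibitem{FZ} J. Fang and X.-Q. Zhao, ``Bistable traveling waves for monotone
semiflows with applications,'' arXiv:1102.4556.
\bibitem{Ris} E. Risler, ``Global convergence toward traveling fronts in
nonlinear parabolic systems with a gradient structure,''
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, vol.~25, 2008.
\bibitem{BNS} H. Berestycki, B. Nicolaenko and B. Scheurer, ``Traveling wave
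solutions to combustion models and their singular limits,''
\emph{SIAM J. Math. Anal.}, vol.~16, 1985.
\bibitem{BN} H. Berestycki and L. Nirenberg, ``On the method of moving planes and
the sliding method,'' \emph{Bol. Soc. Brasil. Mat.}, vol.~22, 1991.
\bibitem{FM} P. C. Fife and J. B. McLeod, ``The approach of solutions of nonlinear
diffusion equations to travelling front solutions,''
\emph{Arch. Rational Mech. Anal.}, vol.~65, 1977.
\bibitem{DGM} A. Ducrot, T. Giletti and H. Matano, ``Existence and convergence to
a propagating terrace in one-dimensional reaction-diffusion equations,''
arXiv:1203.6206.
\bibitem{GR} T. Giletti and L. Rossi, ``Pulsating solutions for multidimensional
bistable and multistable equations,'' arXiv:1901.07256.
\bibitem{RU} T. Richardson and R. Urbanke, \emph{Modern Coding Theory}.
Cambridge University Press, 2008.
\end{thebibliography}
\end{document}
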